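# Late First-Order Phase Transitions into Free-Streaming Radiation: A Larger Infrared Tail and Stronger Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Current bounds on a late dark-sector phase transition (PT) use the curvature perturbation produced by fluctuations in the transition time. Its infrared power scales as $(H_{\rm PT}/\beta)^5$. We show that this is not the leading term when the latent heat becomes free-streaming radiation. The radiation keeps the direction of the wall that released it, so it carries a white-noise anisotropic stress. Neutrinos convert this stress into an adiabatic mode with power proportional to $(H_{\rm PT}/\beta)^3$, and into tensor modes with 48 times that power. We prove a lower bound on the coefficient. We also derive transfer functions that include the previously omitted isocurvature mode and the sub-horizon evolution. Limits on the released energy that come from the super-horizon tail tighten by factors of about 2, 4 and 37 for $\beta/H_{\rm PT}=10$, $100$ and $1000$. We estimate explicit limits from DESI Lyman-$\alpha$ data and CMB $B$-modes.

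## 1 Introduction

A secluded dark sector can undergo a first-order PT between nucleosynthesis and recombination. Such a transition is visible only through gravity. It adds dark radiation (DR), and the randomness of bubble nucleation perturbs the photons and the dark matter.

Following Ref. [1], Elor et al. [2] computed the curvature perturbation caused by the fluctuating transition time $t_c(\vec x)$. Greene, Ho, Kumar and Tsai [3] used it to bound the DR fraction $f\equiv f_{\rm DR}$ with CMB, Lyman-$\alpha$, reionization and dwarf galaxy data. They assume luminal walls and free-streaming DR. Their signal is an adiabatic mode $\zeta=fH_{\rm PT}\delta t_c$ with the infrared tail

$$
\mathcal P_{\zeta,\delta t}(k)\simeq 71\,f^2\,(k\tau_{\rm PT})^3\,\beta_H^{-5},\qquad \beta_H\equiv\beta/H_{\rm PT}. \tag{1.1}
$$

Here $\tau_{\rm PT}$ is the conformal time of the PT and $1/\beta$ is its duration. The accompanying isocurvature mode is left out, and sub-horizon modes are handled by rescaling.

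Other work covers slow transitions [4,5], DR isocurvature [6], sound induced inside the horizon [7] and transitions into dark matter [8]. Two recent papers are closest to ours. Bottaro et al. [9] include an impulsive anisotropic stress for transitions after recombination. Gouttenoire et al. [10] include the wall stress in slow, vacuum-dominated transitions, but keep each bubble spherical after it collides. A spherical shell has no net quadrupole, so that approximation removes the term studied here.

In this work we keep the physical assumptions of Ref. [3] and impose momentum conservation as well as energy conservation. This gives a second, uncorrelated adiabatic mode on super-horizon scales, with

$$
\boxed{\ \mathcal P_{\zeta,Q}(k)>0.097\,f^2\,(k\tau_{\rm PT})^3\,\beta_H^{-3},\qquad \mathcal P_h=48\,\mathcal P_{\zeta,Q}\ } \tag{1.2}
$$

It exceeds Eq. (1.1) by at least a factor $(\beta_H/27)^2$. We also find that the omitted isocurvature mode adds constructively to the old signal, and raises its acoustic power about sixfold.

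Two ingredients are known. Our stress tensor is that of the bulk flow model of gravitational wave production [11,12]. The conversion of anisotropic stress into a "passive" adiabatic mode is familiar from primordial magnetic fields [13,14]. The new results are the passive mode of a PT, the bound on its amplitude, the PT transfer functions and the resulting limits.

Section 2 derives the perturbations, and Section 3 summarizes their effect on the constraints. Sections 4 and 5 treat the CMB and structure formation, and Section 6 concludes. The two longer calculations are in the appendices.

## 2 Perturbations from a transition into free-streaming radiation

As in Ref. [3], the PT occurs during radiation domination, with nucleation rate $\Gamma\propto e^{\beta t}$ and wall speed $v_w=1$. The vacuum energy $\rho_F$ at each point becomes non-interacting DR when a wall arrives.

We work to first order in $f$ and to leading order in $1/\beta_H$. The neutrinos have decoupled and carry a fraction $R_\nu=0.409$ of the radiation. We define

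$$
b\equiv\tau_{\rm PT}/\beta_H,\qquad \kappa\equiv k\tau_{\rm PT},\qquad \tau_{\rm PT}\simeq109\ {\rm Mpc}\,({\rm eV}/T_{\rm PT}).
$$

### 2.1 The direction of the dark radiation

For nuclei at $(\tau_i,\vec x_i)$, the transition time is $\tau_c(\vec x)=\min_i(\tau_i+|\vec x-\vec x_i|)$. Its gradient $\hat n=\nabla\tau_c$ is the unit normal of the first wall to arrive.

The false vacuum has $T_F^{\mu\nu}=-\rho_Fg^{\mu\nu}\Theta(\tau_c-\tau)$. Conservation of the total dark stress tensor gives

$$
\nabla_\mu T_{\rm DR}^{\mu\nu}=\frac{\rho_F}{a^2}\,(1,\hat n)^\nu\,\delta(\tau-\tau_c). \tag{2.1}
$$

The injected four-momentum is null. A sum of future-directed causal vectors is null only if they are all parallel. All the DR released at $\vec x$ therefore moves along $\hat n(\vec x)$. Under the stated assumptions it cannot be emitted isotropically.

The source is thus described by the time delay together with the multipoles of $\hat n$:

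$$
\theta=H_{\rm PT}\,\delta t_c,\qquad a_\ell(\vec k)=\int d^3x\,e^{-i\vec k\cdot\vec x}P_\ell(\hat k\cdot\hat n). \tag{2.2}
$$

Since $\hat n$ is a gradient, $a_1=i\kappa\theta$, which is small on large scales. No conservation law suppresses the multipoles with $\ell\ge2$. Locally they are of order one, whereas $\theta$ is of order $1/\beta_H$.

For $kb\to0$, statistical isotropy makes $\theta,a_2,a_3,\dots$ mutually uncorrelated, because they belong to different representations of the rotation group. Their power spectra are white:

$$
P_\theta=\frac{W_0b^3}{\beta_H^2},\qquad P_{a_\ell}=\frac{W_\ell b^3}{2\ell+1},\qquad W_{\ell\ge2}\equiv\int\frac{d^3r}{b^3}\,\big\langle P_\ell\big(\hat n(0)\cdot\hat n(\vec r)\big)\big\rangle\ge0. \tag{2.3}
$$

Ref. [2] finds $W_0\simeq2\pi^2\times8\pi\times2.8\simeq1.4\times10^3$. In Appendix B we prove that

$$
W_2>4.1. \tag{2.4}
$$

### 2.2 Super-horizon evolution

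Let $Q_{ij}$ be the coarse-grained value of $n_in_j-\delta_{ij}/3$. It persists until horizon entry, because the DR does not scatter.

Write $g_{ij}=a^2(\delta_{ij}+h_{ij})$ in synchronous gauge. At zeroth order in $k\tau$, $Q_{ij}$ sources only the traceless part of $h_{ij}$:

$$
h_{ij}''+\frac2\tau h_{ij}'=\frac6{\tau^2}\,\Pi_{ij}. \tag{2.5}
$$

Here $\Pi_{ij}$ is the total anisotropic stress divided by the total density.

Thomson scattering keeps the photons isotropic. A neutrino moving along $\hat p$ obeys $d\ln(aE)/d\tau=-\frac12h'_{ij}\hat p_i\hat p_j$. The neutrino intensity therefore acquires the fractional perturbation $-2h_{ij}\hat p_i\hat p_j$. Taking its quadrupole [15] gives

$$
\Pi_{ij}=fQ_{ij}-\tfrac4{15}R_\nu h_{ij}. \tag{2.6}
$$

With $N=\ln(\tau/\tau_{\rm PT})$, the solution that starts from rest at the PT is

$$
h_{ij}=\frac{15f}{4R_\nu}Q_{ij}\left[1-e^{-N/2}\Big(\cos\omega N+\frac{\sin\omega N}{2\omega}\Big)\right],\qquad \omega^2=\frac{8R_\nu}5-\frac14. \tag{2.7}
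$$

The bracket tends to one, and stays within 10% of one for $N\ge3$.

In the final state the DR and neutrino quadrupoles cancel. The two species obey the same collisionless equation and only their sum gravitates, so the cancelling pieces have no later effect. A traceless $h_{ij}$ leaves the densities unchanged. All that remains is a constant spatial metric.

Its scalar part has the form $2\zeta(\delta_{ij}-3\hat k_i\hat k_j)$. A time-independent change of spatial coordinates removes the $\hat k_i\hat k_j$ term and the vector part. The result is an ordinary adiabatic mode and an ordinary frozen tensor mode. Using $\hat k_i\hat k_jQ_{ij}=\frac23a_2$,

$$
\zeta_Q=-\frac{5f}{8R_\nu}\,a_2,\qquad h^{TT}_{ij}=\frac{15f}{4R_\nu}\,Q^{TT}_{ij}. \tag{2.8}
$$

The corrections at horizon entry are of relative order $\kappa^{1/2}$.

The power of $Q_{ij}$, summed over indices, is $\frac23W_2b^3$. It is shared equally among five components, two of which are transverse and traceless. Hence

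$$
\mathcal P_{\zeta,Q}=\frac{5W_2}{64R_\nu^2}\,\frac{f^2(kb)^3}{2\pi^2},\qquad \mathcal P_h=\frac{15W_2}{4R_\nu^2}\,\frac{f^2(kb)^3}{2\pi^2}. \tag{2.9}
$$

With Eq. (2.4), this establishes Eq. (1.2).

The time delay acts differently. On flat slices it gives the DR a density contrast $4\theta$ and leaves the other species unperturbed. This is an adiabatic mode $\zeta=f\theta$ plus a fully correlated neutrino density isocurvature mode of amplitude $3f\theta/R_\nu$. Eq. (1.1) contains only the first part.

### 2.3 Transfer functions

To compare with bounds on primordial spectra, we define two equivalent adiabatic amplitudes. The amplitude $\zeta^\gamma$ reproduces the late-time acoustic oscillation, and is complex if the phase is shifted. The amplitude $\zeta^m$ reproduces the growing mode of the dark matter. For $X=\gamma,m$,

$$
\zeta^X=f\Big[T^X_0\,\theta+\sum_{\ell\ge2}(-i)^\ell\,T^X_\ell\,a_\ell\Big]. \tag{2.10}
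$$

Appendix A solves for the $T_\ell^X$ at arbitrary $\kappa$. There the DR free-streams exactly, while the Standard Model radiation is approximated as a perfect fluid. The result is

$$
T^\gamma_\ell=\int_{i/\sqrt3}^\infty ds\;w\,\sigma_\ell\,e^{-s\kappa},\qquad T^m_\ell=\int_0^\infty ds\,\Big(w-\frac M\Lambda\Big)\sigma_\ell\,e^{-s\kappa}, \tag{2.11}
$$

where

$$
w=1+3s^2,\qquad M=\frac w2\ln\frac w{3s^2}-\frac12,\qquad \Lambda\simeq\ln(16.9\,k\,{\rm Mpc}),
$$

$$
\sigma_0=2L_0+\kappa(2L_1-1),\qquad \sigma_{\ell\ge2}=\tfrac12(2\ell+1)L_\ell. \tag{2.12}
$$

The $L_\ell$ are the Laplace transforms of the spherical Bessel functions $j_\ell$. In particular $L_0={\rm arccot}\,s$, $L_1=1-sL_0$ and $L_2=\frac12(L_0-3sL_1)$.

For $\kappa\to0$ the time-delay mode has

$$
T_0^\gamma=\tfrac43\big[1+L_1(i/\sqrt3)\big]=2.16-1.21\,i,\qquad T_0^m=\frac73-\frac{1.51}\Lambda. \tag{2.13}
$$

Ref. [3] sets both quantities to one. Table 1 gives values at finite $\kappa$.

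| $\kappa$ | $\to0$ | 0.5 | 1 | 2 | 4 |
|---|---|---|---|---|---|
| $\lvert T_0^\gamma\rvert$ | 2.48 | 1.93 | 1.63 | 1.26 | 0.89 |
| $\lvert T_2^\gamma\rvert$ | 1.53 | 1.06 | 0.65 | 0.34 | 0.16 |
| $T_0^m$ | 1.72 | 1.27 | 1.03 | 0.75 | 0.48 |
| $T_2^m$ | 1.53 | 1.09 | 0.66 | 0.35 | 0.15 |

**Table 1.** Transfer functions, with $\Lambda=2.47$ ($k=0.7\,{\rm Mpc}^{-1}$). The entries $1.53=5/(8R_\nu)$ come from Eq. (2.8). The others come from Eq. (2.11), integrated by hand. We used the trapezoid rule in $\ln s$ with step $\ln2$, and a three-point Gauss rule on the segment from $0$ to $i/\sqrt3$.

The fluid approximation changes the standard adiabatic amplitudes by about 10% [16]. We expect errors of 10–20% in the entries that use it, but have not bounded them. Eqs. (2.7)–(2.9) do not use this approximation.

## 3 Summary of observational constraints

For $kb\ll1$, Eqs. (2.3) and (2.10) give the spectrum that replaces Eq. (1.1):

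$$
\mathcal P^X(k)=\frac{f^2(kb)^3}{2\pi^2}\left[\frac{W_0}{\beta_H^2}\,|T_0^X|^2+\sum_{\ell\ge2}\frac{W_\ell}{2\ell+1}\,|T^X_\ell|^2\right]. \tag{3.1}
$$

Every term is non-negative. Dropping $\ell\ge3$ and using Eq. (2.4) gives

$$
g_X^2\equiv\frac{\mathcal P^X}{\mathcal P_{\zeta,\delta t}}\ \ge\ |T_0^X|^2+\frac{4.1}{5W_0}\,\beta_H^2\,|T_2^X|^2. \tag{3.2}
$$

A given limit on the power at wavenumber $k$ therefore implies a limit on $f$ that is smaller by the factor $g_X$. Table 2 lists this gain.

| $\beta_H$ | $\kappa\to0$ | $\kappa=0.5$ | $\kappa=1$ |
|---|---|---|---|
| 10 | 2.5 / 1.8 | 2.0 / 1.3 | 1.6 / 1.0 |
| 100 | 4.5 / 4.1 | 3.2 / 2.9 | 2.3 / 1.9 |
| 1000 | 37 / 37 | 26 / 26 | 16 / 16 |

**Table 2.** Gain in sensitivity to $f$ over Ref. [3] for the same data, from the right side of Eq. (3.2). Each entry gives the acoustic value followed by the matter value.

On the super-horizon tail, the limit on $f$ now weakens as $\beta_H^{3/2}$ instead of $\beta_H^{5/2}$. The scope of this result is limited in four ways.

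1. The gain is largest for fast transitions, where today's perturbation limits are often weaker than the homogeneous limit $f\lesssim0.037$ from $\Delta N_{\rm eff}\le0.29$. Where present data do better than that limit, the gain is at most a factor of a few.
2. We have not evaluated the statistics for $kb\gtrsim0.1$, and claim no improvement near the peak of the spectrum.
3. At $\beta_H=10$, corrections in $1/\beta_H$ to $W_0$ can be substantial. They affect Ref. [3] equally and nearly cancel in $g_X$.
4. Eq. (2.4) assumes that wall collisions do not deflect the radiation. If they do and the products then free-stream, Eq. (2.9) holds with a different $W_2$. If the DR remains a self-interacting fluid, the enhancement is absent.

We have not performed a likelihood analysis. The absolute limits below are translations of published measurements at fixed $\Lambda$CDM parameters.

## 4 Constraints from the cosmic microwave background

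### 4.1 Acoustic oscillations and spectral distortions

For $\kappa\ll1$, the mode $\zeta_Q$ has exactly the adiabatic $k^3$ shape fitted in Ref. [3]. Their limit on the amplitude of that shape applies directly whenever $\zeta_Q$ dominates.

The time-delay mode has acoustic power $|T_0^\gamma|^2=6.1$ times the value they assume. It is also shifted in phase by $0.51$ rad. Rescaling their anisotropy limit by $g_\gamma$ is therefore an estimate when this mode dominates. Spectral distortions depend only on the acoustic energy, so there $\mathcal P^\gamma$ simply replaces $\mathcal P_\zeta$.

Far inside the horizon the correction has the opposite sign. Since $w$ vanishes at $s=i/\sqrt3$, the endpoint expansion of Eq. (2.11) gives

$$
|T_0^\gamma|\to\frac{2\sqrt3\,\big|2L_1(i/\sqrt3)-1\big|}{\kappa}=\frac{6.3}\kappa\qquad(\kappa\to\infty). \tag{4.1}
$$

Treating such modes as primordial is thus not conservative. For $\beta_H=100$ it overestimates the acoustic terms of Eq. (3.2) once $\kappa\gtrsim4$. The CMB limit of Ref. [3] at $T_{\rm PT}$ of a few eV should be re-examined for this reason.

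### 4.2 $B$-modes

Zebrowski et al. [17] constrain the spectrum $\mathcal P_h=r_{\rm ect}A_s\,(k/0.01\,{\rm Mpc}^{-1})^3$ and find $r_{\rm ect}<0.0077$ at 95% confidence. Eq. (1.2) has this shape, with $\mathcal P_h>4.6f^2(kb)^3$. For $A_s=2.1\times10^{-9}$ we obtain

$$
f\lesssim1.9\times10^{-3}\Big(\frac{\rm Mpc}b\Big)^{3/2}\simeq0.018\,\Big(\frac{\beta_H}{10}\,\frac{T_{\rm PT}}{50\ {\rm eV}}\Big)^{3/2}. \tag{4.2}
$$

This applies for $T_{\rm PT}\gtrsim50$ eV, where modes with $k\lesssim0.1\,{\rm Mpc}^{-1}$ are well outside the horizon at the PT. It is weaker than the Lyman-$\alpha$ limit, but needs neither the fluid approximation nor a model of the intergalactic medium.

## 5 Structure formation constraints

### 5.1 Lyman-$\alpha$ bound

DESI measures the slope of the linear matter spectrum at $z=3$ and $k_p\simeq0.7\,{\rm Mpc}^{-1}$ to be $-2.309\pm0.019$ [18]. The *Planck* $\Lambda$CDM value, about $-2.30$, lies slightly above the central value. We therefore allow an increase $\Delta n<1.96\times0.019=0.037$.

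The PT multiplies the matter spectrum by $1+\mathcal P^m/\mathcal P_{\rm ad}$, where $\mathcal P_{\rm ad}(k_p)=1.92\times10^{-9}$. We keep $\ell\le2$, set $W_2=4.1$, and neglect the small tilt of $\mathcal P_{\rm ad}$. Then

$$
\Delta n\simeq\frac{f^2\kappa^3}{2\pi^2\beta_H^3\,\mathcal P_{\rm ad}}\left[\frac{W_0}{\beta_H^2}N_0+\frac{W_2}5N_2\right],\qquad N_\ell\equiv\Big(3+\frac d{d\ln k}\Big)(T^m_\ell)^2. \tag{5.1}
$$

The derivative acts on both $\kappa$ and $\Lambda$.

For $\kappa\to0$, $N_0=9.8$ and $N_2=7.0$. This limit is adequate for $T_{\rm PT}\gtrsim1$ keV, and gives

$$
f\lesssim7.4\times10^{-4}\,\Big(\beta_H\frac{T_{\rm PT}}{\rm keV}\Big)^{3/2}\Big[1+\Big(\frac{49}{\beta_H}\Big)^2\Big]^{-1/2}. \tag{5.2}
$$

At $\beta_H=10$ and $T_{\rm PT}=1$ keV, this is $f\lesssim5\times10^{-3}$. Eq. (1.1) with the same data gives $9\times10^{-3}$. Table 3 shows later transitions with $\beta_H=100$.

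| $T_{\rm PT}$ [eV] | 150 | 76 | 38 | 19 |
|---|---|---|---|---|
| $\kappa$ | 0.5 | 1 | 2 | 4 |
| $N_0$ | 4.6 | 2.9 | 1.5 | 0.62 |
| $N_2$ | 2.3 | 0.73 | 0.18 | 0.030 |
| limit on $f$ | 0.067 | 0.037 | 0.022 | 0.014 |
| limit from Eq. (1.1), same data | 0.16 | 0.058 | – | – |

**Table 3.** Estimated DESI limits for $\beta_H=100$. Eq. (1.1) does not apply unmodified for $\kappa>1$. Baryons, and the effect of matter on the expansion while the source acts, are neglected.

The eBOSS slope used in Ref. [3], $-2.288\pm0.024$, allows a larger $\Delta n$. The newer data thus add to the gain shown here.

### 5.2 Early reionization and ultra-faint dwarf galaxies

These probes depend on the linear variance at $k\sim40$–$10^3\,{\rm Mpc}^{-1}$, where $\Lambda\simeq6.5$–$9.7$. When those modes are well outside the horizon at the PT, Eq. (2.13) gives $T_0^m\simeq2.1$–$2.2$. The limits of Ref. [3] then tighten by

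$$
g_m\gtrsim\sqrt{2.1^2+(\beta_H/27)^2}. \tag{5.3}
$$

For $\kappa\gg1$, Eq. (2.11) is dominated by $s\sim1/\kappa$, and

$$
T_0^m\to1-\frac{\ln(\kappa/\sqrt3)+\gamma_E-\frac12}\Lambda,\qquad T_2^m\to\frac{5\pi}{8\kappa}\,T_0^m. \tag{5.4}
$$

The first expression supports the logarithmic rescaling used for these probes in Ref. [3]. The second adds a new term,

$$
\mathcal P^m\supset\frac{5W_2}{128}\,f^2\,\frac{\kappa}{\beta_H^3}\,(T_0^m)^2. \tag{5.5}
$$

This term exceeds the time-delay term for $kb\lesssim0.05$. For fast transitions, the spectrum between that scale and the horizon therefore varies as $k$, up to logarithms, instead of $k^3$. It is the scalar counterpart of the linear gravitational wave spectrum of Ref. [11].

## 6 Conclusion

Free-streaming DR retains the directions of the walls that released it. The resulting quadrupole produces an adiabatic mode that is larger in power than the time-delay mode by two powers of $\beta/H_{\rm PT}$. The time-delay signal is itself about twice as large in amplitude once its isocurvature part is kept. Together these effects strengthen the limits that rest on the super-horizon tail.

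The $k^3$ slope follows from causality, but its amplitude depends strongly on whether the DR scatters. In the free-streaming case, the new scalar mode comes with a tensor mode at a ratio of 48, independent of $f$, $\beta$, $R_\nu$ and $W_2$. The next step is a likelihood analysis with a Boltzmann code, injecting the multipoles of Eq. (2.3) into the massless neutrino hierarchy at $\tau_{\rm PT}$.

## Appendix A: Calculation of the transfer functions

**Equations.** At first order in $f$, the dark sector evolves on the unperturbed metric and acts as a conserved external source [19]. We use the synchronous gauge comoving with the dark matter, and the time variable $y=k\tau$.

Define $\Sigma=(\delta\rho+3\delta p)_{\rm dark}/(2\rho_{\rm SM})$. The Raychaudhuri and fluid equations for the dark matter and radiation contrasts are

$$
y^2\partial_y^2\delta_c+y\,\partial_y\delta_c=3(\delta_r+\Sigma),\qquad \partial_y^2\delta_r+\tfrac13\delta_r=\tfrac43\,\partial_y^2\delta_c. \tag{A.1}
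$$

All perturbations vanish before nucleation begins. The Einstein constraints then hold at all times, because the source is conserved.

**Source.** Radiation has $\rho+3p=2\rho$, and the false vacuum has $\rho+3p=-2\rho_F$. The radiation released at $\vec x$ is later found at $\vec x+\hat n(\tau-\tau_c)$. Write $\mu=\hat k\cdot\hat n$ and $y_c=k\tau_c$. For $k\neq0$, the Laplace transform $\tilde\Sigma=\int_0^\infty dy\,e^{-sy}\Sigma$ is

$$
\tilde\Sigma=f\int d^3x\,e^{-i\vec k\cdot\vec x}\left[\frac{(y_c/\kappa)^4e^{-sy_c}}{s+i\mu}+\int_{y_c}^\infty dy\,(y/\kappa)^4e^{-sy}\right]. \tag{A.2}
$$

This holds for any nucleation history and any $k$. We now insert

$$
\frac1{s+i\mu}=\sum_\ell(2\ell+1)(-i)^\ell L_\ell(s)P_\ell(\mu),\qquad y_c=\kappa(1+\theta),
$$

and keep the leading order in $\theta$ for each $\ell$.

In units of $f\theta e^{-s\kappa}$, the monopole gives $(4-s\kappa)L_0$, the dipole gives $3\kappa L_1$, and the vacuum term gives $-\kappa$. Their sum is $2\sigma_0$, so

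$$
\tilde\Sigma=2fe^{-s\kappa}\Big[\sigma_0\,\theta+\sum_{\ell\ge2}(-i)^\ell\sigma_\ell\,a_\ell\Big]. \tag{A.3}
$$

**Solution.** Let $U(s)$ be the transform of $\partial_y\delta_c$, and let primes now denote $d/ds$. Eq. (A.1) becomes

$$
\tilde\delta_r=\frac{4sU}w,\qquad (sU')'-\frac{12s}w\,U=3\tilde\Sigma. \tag{A.4}
$$

The homogeneous solutions are $w$ and $M$, with $s(wM'-Mw')=-1$. The solution that decays at large $s$ is

$$
U=6MZ-3w\int_s^\infty ds'\,M\tilde\Sigma,\qquad Z(s)\equiv\frac12\int_s^\infty ds'\,w\,\tilde\Sigma. \tag{A.5}
$$

At $s=\pm i/\sqrt3$ we have $w=0$ and $M=-\frac12$, so $\tilde\delta_r$ has poles with residue $-2Z$. Its branch points give only decaying terms. As $s\to0$, $M\to-\ln(\sqrt3s)-\frac12$. At late times, therefore,

$$
\delta_r\to-4\,{\rm Re}\big[Z(i/\sqrt3)\,e^{iy/\sqrt3}\big],\qquad \delta_c\to6Z(0)\,\Lambda(y)-3\int_0^\infty ds\,M\tilde\Sigma, \tag{A.6}
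$$

where $\Lambda(y)=\ln(y/\sqrt3)+\gamma_E-\frac12$. For comparison, a primordial adiabatic mode gives $\delta_r\to-4\zeta\cos(y/\sqrt3)$ and $\delta_c\to6\zeta\Lambda(y)$.

The decaying solution of the Mészáros equation behaves as $\ln(4a_{\rm eq}/a)-3$ at early times [20]. The growing-mode amplitude is thus Eq. (A.6) evaluated at $a=4e^{-3}a_{\rm eq}$. Using the radiation-era relation $a/a_{\rm eq}=\tau/(136\ {\rm Mpc})$ gives $\Lambda=\ln(16.9\,k\,{\rm Mpc})$. Dividing by the adiabatic amplitudes yields Eq. (2.11).

**Super-horizon limit.** Direct differentiation gives $2wL_0+[w(2L_1-1)]'=(4s^2L_1)'$. Integrating by parts,

$$
\int_{s_1}^\infty ds\,w\,\sigma_0\,e^{-s\kappa}=\Big[w(2L_1-1)e^{-s\kappa}\Big]_{s=s_1}+\int_{s_1}^\infty ds\,(4s^2L_1)'\,e^{-s\kappa}. \tag{A.7}
$$

Since $4s^2L_1\to\frac43$ at infinity, the limit $\kappa\to0$ is $\frac73$ for $s_1=0$. For $s_1=i/\sqrt3$ it is $\frac43(1+L_1)$, with

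$$
L_1(i/\sqrt3)=1-\frac1{\sqrt3}\,{\rm artanh}\frac1{\sqrt3}-\frac{i\pi}{2\sqrt3}.
$$

The remaining constant in Eq. (2.13) is $2\int_0^\infty ML_0\,ds\simeq1.51$.

**Checks.** If the DR is a linear perfect fluid, then $L_0\to3s/w$ and $L_1\to1/w$. This gives $Z(0)=f\theta$ for every $\kappa$, which is the curvature perturbation of Refs. [2,3].

For free-streaming DR, $w\sigma_2\to1/s$ at large $s$, so $T_2\sim\ln(1/\kappa)$ at small $\kappa$. This agrees in sign and coefficient with the limit $R_\nu\to0$ of Eq. (2.7), which gives $\zeta\simeq-fa_2N$.

## Appendix B: Lower bound on the quadrupole spectrum

**Setup.** Measure lengths and times in units of $b$. The nuclei form a Poisson process with intensity $d\lambda=e^t\,dt\,d^3x/(8\pi)$. Nuclei inside existing bubbles may be included, because their walls never arrive first.

A point is still in the false vacuum at time $t$ with probability $p(t)=\exp(-e^t)$. The distance $\varrho$ to the nucleus that converts it has probability density $\varrho^2e^{-\varrho}/2$.

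For two points a distance $r$ apart, the normals computed using only nuclei within $r/2$ of each point are independent. They differ from the true normals with exponentially small probability. The integrals defining $W_\ell$ therefore converge, and

$$
W_2=\lim_{V\to\infty}\frac3{2V}\sum_{ij}{\rm Var}\,F_{ij},\qquad F_{ij}=\int_Vd^3x\;q_{ij}(\hat n),\qquad q_{ij}(\hat n)=n_in_j-\tfrac13\delta_{ij}. \tag{B.1}
$$

We use the following identity [21]. For any square-integrable function $F$ of a Poisson process with $\sigma$-finite intensity $\lambda$,

$$
{\rm Var}\,F=\sum_{m\ge1}\frac1{m!}\int d\lambda_1\cdots d\lambda_m\,\langle D_1\cdots D_mF\rangle^2. \tag{B.2}
$$

Here $D_aF$ is the change in $F$ when a point $a$ is added. All terms are non-negative. The $m=1$ term does not contribute to $W_2$, by spherical symmetry. We keep the $m=2$ term.

**The two-bubble kernel.** Add one or more nuclei, and suppose that the first of their walls reaches $\vec x$ at time $t$ with normal $\hat n$. This wall converts $\vec x$ with probability $p(t)$. Otherwise a background bubble does, and its contribution averages to zero by isotropy about $\vec x$. The mean quadrupole at $\vec x$ is thus $p(t)\,q_{ij}(\hat n)$.

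In the second difference the earlier of the two walls cancels, leaving the later one:

$$
\langle D_1D_2F_{ij}\rangle=-\int d^3x\;p(t_{\rm later})\,q_{ij}(\hat n_{\rm later})\equiv K\,q_{ij}(\hat r). \tag{B.3}
$$

Here $\vec r=\vec x_2-\vec x_1$, and we have extended the integral to all space. Fatou's lemma allows this in a lower bound.

Write $t_2-t_1=ur$ and keep only pairs with $|u|<1$. Their walls first touch at $T=(t_1+t_2+r)/2$.

At distance $\varrho$ from nucleus 1, wall 1 is the later one on the cap

$$
\hat n\cdot\hat r>\mu_+=u+\frac{r(1-u^2)}{2\varrho}.
$$

Set $\varrho=v+r(1+u)/2$ and $z=2v+r$. The cap exists for $v>0$, and the arrival time is $T+v$. Wall 2 is described by $u\to-u$, with a cap bounded by $\mu_-$. For the two caps,

$$
\varrho^2(1-\mu_\pm^2)=(1-u^2)\,v(v+r),\qquad \mu_\pm=\frac{r\pm uz}{z\pm ur},\qquad \mu_++\mu_-=\frac{2rz(1-u^2)}{z^2-u^2r^2}.
$$

The integral of $q_{ij}(\hat n)$ over the solid angle of a cap is $\pi\mu_\pm(1-\mu_\pm^2)\,q_{ij}(\hat r)$. Adding the two caps, with $\eta=v/r$,

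$$
K=-2\pi r(1-u^2)^2\int_0^\infty dv\;v\,\chi\,p(T+v),\qquad \chi=\frac{1+\eta}{1+2\eta}\left[1-\frac{u^2}{(1+2\eta)^2}\right]^{-1}. \tag{B.4}
$$

**The bound.** Per unit volume, $\frac12d\lambda_1d\lambda_2=(32\pi)^{-1}e^{2T-r}r^3\,dT\,dr\,du$. We also have $\frac32q_{ij}q_{ij}=1$ and

$$
\int dT\,e^{2T}p(T+v_1)\,p(T+v_2)=(e^{v_1}+e^{v_2})^{-2}.
$$

Therefore

$$
W_2\ge\frac\pi8\int_0^\infty dr\,r^5e^{-r}\int_{-1}^1du\,(1-u^2)^4\int_0^\infty\!\!\int_0^\infty dv_1dv_2\,\frac{v_1v_2\,\chi_1\chi_2}{(e^{v_1}+e^{v_2})^2}. \tag{B.5}
$$

Treat everything except $\chi_1\chi_2$ as a positive weight. Its $r$ and $u$ integrals are $120$ and $256/315$. For the $v$ integrals, change variables to $\min(v_1,v_2)$ and $\xi=|v_1-v_2|$, and use

$$
\int_0^\infty\frac{\xi^j\,d\xi}{(1+e^\xi)^2}=\ln2-\frac12,\quad\frac{\pi^2}{12}-\ln2,\quad\frac32\zeta(3)-\frac{\pi^2}6\qquad(j=0,1,2).
$$

The $v$ weight integrates to $(\pi^2-6)/24$, so the total weight is $32\pi(\pi^2-6)/63$. With a bar denoting the normalized average,

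$$
\overline{u^2}=\frac1{11},\qquad\overline{r^{-1}}=\frac15,\qquad\bar v=\frac32+\frac{9\zeta(3)-\pi^2}{\pi^2-6}<1.75.
$$

The weight factorizes, so $\bar\eta<0.35$ and $u$ is independent of $\eta$.

From Eq. (B.4),

$$
\ln\chi\ge\ln\frac{1+\eta}{1+2\eta}+\frac{u^2}{(1+2\eta)^2}.
$$

The right side is convex and decreasing in $\eta$. We apply Jensen's inequality twice, first as $\overline{\chi_1\chi_2}\ge\exp(2\,\overline{\ln\chi})$ and then in $\eta$. This gives

$$
W_2\ge\frac{32\pi(\pi^2-6)}{63}\Big(\frac{1.35}{1.7}\Big)^2\exp\Big(\frac2{11\times1.7^2}\Big)>4.14,
$$

which proves Eq. (2.4).
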